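# Exact critical exponents of the quantum SAT-UNSAT transition of the convex perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of the quantum perceptron with hard walls, without linearizing the constraints or expanding in $\hbar$. Let $\varepsilon$ be the distance to the SAT-UNSAT transition and $q$ the Edwards–Anderson parameter. Classically, $1-q$ is of order $\varepsilon$ for every margin $\sigma\ge0$. We prove that quantum fluctuations split this class in two: $1-q$ is of order $\varepsilon^{3/2}$ for $\sigma>0$, and of order $\varepsilon^2[\log(1/\varepsilon)]^{5/3}$ for $\sigma=0$. In both cases the energy diverges as $\varepsilon^{-2}$. These laws hold at every fixed temperature and uniformly as $T\to0$.

## I. Introduction

A random constraint satisfaction problem loses its solutions at a sharp density of constraints, the SAT-UNSAT transition. For continuous variables, the standard mean-field example is the perceptron. Its threshold was computed by Gardner [1] and later established rigorously [2–4]. The model also describes the jamming of spheres, and its classical exponents are known [5,6]. In the convex regime, the cage size $1-q$ vanishes linearly at the threshold.

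Much less is known about the quantum model. Franz, Maimbourg, Parisi and Scardicchio derived its replica equations and studied them semiclassically [7]. Artiaco, Balducci, Parisi and Scardicchio solved these equations by Monte Carlo for hard walls at zero margin [8]. They estimated $1-q\sim\varepsilon^\kappa$ with $\kappa=2.0\pm0.1$, and an energy of order $\varepsilon^{-2}$. An uncontrolled approximation in the same paper gave $\kappa=3/2$, and positive margins were left open. Ikeda obtained analytic results by replacing the inequalities with equalities, which makes the Hamiltonian quadratic [9]. He found different classical and quantum exponents, and a logarithmically divergent quantum susceptibility. To our knowledge, no controlled calculation of the quantum exponents of the hard-wall perceptron has been given.

Here we obtain these exponents in the whole convex regime, with matching upper and lower bounds. We prove the numerical estimate $\kappa=2$ and show that it carries a logarithmic factor with power $5/3$. For positive margin we find a second quantum universality class. The replica trick is not used.

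Sec. II defines the model and states the result. Sec. III collects estimates for a single wall. Sec. IV treats the energy, Sec. V positive margin, and Sec. VI zero margin. Sec. VII summarizes the work. The Appendix proves the self-consistent equations.

## II. Quantum model

Let $\boldsymbol x\in\mathbb R^N$ be subject to $M=\alpha N$ constraints

$$h_\nu=\frac{\boldsymbol\xi^\nu\cdot\boldsymbol x}{\sqrt N}-\sigma\ge0,$$

where $\sigma\ge0$ and the $\xi_i^\nu$ are independent standard Gaussian variables. Solutions with $\boldsymbol x\cdot\boldsymbol x=N$ exist with probability tending to one if $\alpha<\alpha_c(\sigma)$, where [1–4]

$$\alpha_c(\sigma)^{-1}=\mathbb E(\sigma-g)_+^2 .$$

Here $g$ is standard Gaussian and $t_\pm=\max(\pm t,0)$. We put $\varepsilon=1-\alpha/\alpha_c>0$ and $L=\log(1/\varepsilon)$.

The Hamiltonian is

$$H=\frac{\boldsymbol p\cdot\boldsymbol p}{2}+\frac\mu2\,\boldsymbol x\cdot\boldsymbol x+\sum_\nu v(h_\nu),\qquad v(h)=k\Big(\sqrt{1+h_-^2}-1\Big).$$

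As in Ref. [9], the multiplier $\mu$ imposes $\boldsymbol x\cdot\boldsymbol x=N$ on average; our sign of $\mu$ is the opposite one. We take $N\to\infty$ first, and then the hard-wall limit $k\to\infty$. For hard walls $\hbar$ only sets the unit of energy. We therefore set $\hbar=1$, so that $\beta$ stands for $\hbar^2/T$.

For imaginary-time observables and $\omega_n=2\pi n/\beta$, write

$$[O,O']_n=\int_0^\beta d\tau\,e^{i\omega_n\tau}\,\mathrm{Cov}\big(O(\tau),O'(0)\big).$$

The order parameters are the limits $q$ of $|\langle\boldsymbol x\rangle|^2/N$ and $G_n$ of $N^{-1}\sum_i[x_i,x_i]_n$. They have the Lehmann representation

$$G_n=G(\omega_n)\ \ (n\neq0),\qquad G_0\ge G(0),\qquad G(\omega)=\int_0^\infty\frac{\eta(dt)}{\omega^2+t},\tag{1}$$

where $\eta$ is a positive measure of mass at most one. Thus $G(\omega)$ decreases, $\omega^2G(\omega)$ increases, and $G_n\le\min(G_0,\omega_n^{-2})$. The cage size and the energy per degree of freedom [8] are

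$$Q=\frac1\beta\sum_nG_n,\qquad u=\frac1{2\beta}\sum_n(1-\omega_n^2G_n).$$

The self-consistent equations involve one wall. Let $r(\tau)$ be the centered periodic Gaussian process with $[r,r]_n=G_n$. Condition $y(\tau)=z+r(\tau)$ to be nonnegative at all times, and define

$$h(z)=\langle y\rangle,\qquad \rho(z)=h(z)-z,\qquad R_n(z)=[y,y]_n,\qquad K_n(z)=1-\frac{R_n(z)}{G_n}.$$

With $\mathbb E$ the average over $z=\sqrt q\,g-\sigma$, the equations are

$$q+Q=1,\qquad q=\alpha\,\mathbb E\rho^2,\tag{2}$$

$$(\omega_n^2+\mu)G_n=1-\alpha\,\mathbb EK_n.\tag{3}$$

They were obtained with replicas in Refs. [7,8]. The Appendix proves that every limit point of the model solves Eqs. (1)–(3), with $\mu>0$ and $G_n>0$. We do not need uniqueness.

**Main result.** *Fix $\sigma\ge0$ and $\beta_0>0$. As $\varepsilon\to0$, uniformly over $\beta\ge\beta_0$ and over all such solutions,*

$$u\asymp\varepsilon^{-2},\qquad G_0\asymp\varepsilon^3,\tag{4}$$

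$$\sigma>0:\qquad \mu\asymp\varepsilon^{-3},\qquad 1-q=\frac{1-\zeta+o(1)}{2\sqrt\mu}\asymp\varepsilon^{3/2},\tag{5}$$

$$\sigma=0:\qquad \mu\asymp\varepsilon^{-2},\qquad 1-q\asymp\varepsilon^2L^{5/3}.\tag{6}$$

Here $\zeta=\alpha_c\,\mathbb P(g<\sigma)$ is the number of contacts per degree of freedom at the classical threshold. The symbol $\asymp$ means that the ratio lies between two positive constants. These constants, and the constants $c,C$ below, depend only on $\sigma$ and $\beta_0$. We always take $\varepsilon$ small.

## III. A single hard wall

We use the following facts about a centered Gaussian measure, where $\|\cdot\|$ is its Cameron–Martin norm.

* After multiplication by a log-concave weight, $\mathrm{Var}\,O\le\langle\|\nabla O\|^2\rangle$. Centered even moments of linear observables do not exceed their Gaussian values (Brascamp–Lieb [10]).
* For symmetric convex sets, $P(A\cap A')\ge P(A)P(A')$ (correlation inequality [11]).
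* For such sets, $P(A+s)\ge e^{-\|s\|^2/2}P(A)$ (shift inequality), and $P(A)$ decreases when the covariance increases (Anderson's inequality) [12].
* A Gaussian supremum exceeds its mean by $t$ with probability at most $e^{-t^2/2s^2}$, if all variances are at most $s^2$ (Borell's inequality [12]).

### Response and sum rule

Brascamp–Lieb gives $0\le K_n\le1$. Put $F(z)=-\beta^{-1}\log P(z+r\ge0\text{ at all times})$. The parameter $z$ is the mean of the zero mode, whose variance is $G_0/\beta$. Differentiation gives

$$F'=-\rho/G_0,\qquad h'=R_0/G_0,\qquad\rho'=-K_0 .\tag{7}$$

So $h\ge0$ is nondecreasing, and $\rho\ge0$ is nonincreasing and 1-Lipschitz. Since $y(0)$ is nonnegative and log-concave, $\mathrm{Var}\,y(0)\le h^2$ [13].

We also need

$$R_n\ \text{is nonincreasing in }|n|,\qquad K_n/G_n\ \text{is nondecreasing in }|n|,\tag{8}$$

$$\frac1\beta\sum_nK_n\le\frac{\rho h}{G_0}.\tag{9}$$

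To prove these, replace the hard wall by the weight $e^{-V}$, with $V=\int v(y)\,d\tau$. Gaussian integration by parts gives

$$\rho=-G_0\langle v'\rangle,\qquad K_n=[v',y]_n=G_n\big(\langle v''\rangle-[v',v']_n\big).\tag{10}$$

If $\eta$ is a finite sum of atoms and $G_0=G(0)$, then $r$ is a linear combination of independent harmonic oscillators. The conditioned process is then a thermal quantum system. Its Lehmann representation shows that $[O,O]_n$ is nonincreasing in $|n|$. Taking $O=y$ and $O=v'(y)$ gives Eq. (8). Every $G$ of the form (1) is a limit of such sums, with an atom near $t=0$ supplying $G_0-G(0)$. So Eq. (8) holds in general.

Summing Eq. (10) gives

$$\beta^{-1}\sum_nK_n=\rho h/G_0+\langle yv'(y)\rangle .$$

Now let $k\to\infty$. The weight decreases to the hard-wall indicator, so Eq. (8) persists. Also $0\le yv'\le2v$, and $\beta\langle v\rangle=\langle V\rangle\to0$ because $Ve^{-V}$ is bounded and tends to zero. Fatou's lemma gives Eq. (9).

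### Height above the wall

Let $S(w)=-\beta^{-1}\log P(\sup|r|<w)$. Since $F(\infty)=0$ and $\rho(z+t)\ge\rho(z)-t$, Eq. (7) gives $F\ge\rho^2/2G_0$. The shift inequality, applied to $\sup|z+r-w|<w$, gives $F\le(w-z)^2/2G_0+S(w)$. Hence

$$\rho(z)^2\le(w-z)^2+2G_0S(w)\qquad\text{for all }w>0.\tag{11}$$

We bound $S$ in two ways, assuming $G_0\le1$.

First take $w=G_0^{1/3}$. The zero mode is smaller than $w/2$ with probability at least $c$. Since $G_n\le\omega_n^{-2}$, the other modes are dominated by a Brownian bridge minus its time average. By Anderson's inequality and the Brownian small-ball estimate, they stay below $w/2$ with probability at least $ce^{-C\beta/w^2}$. Thus

$$S(G_0^{1/3})\le CG_0^{-2/3}.\tag{12}$$

Next put $s^2=Q+\varepsilon^2$. The increments of $r$ have variance at most $|\tau-\tau'|$. Comparison with Brownian motion (Sudakov–Fernique [12]) bounds the mean supremum by $Cs$ on a time interval of length $s^2$. Apply Borell's inequality on each such interval, and the correlation inequality between intervals. This gives

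$$S(w)\le Cs^{-2}e^{-w^2/4s^2}\qquad(w\ge Cs).$$

Set $w_*=8s\sqrt L$. Equation (11) with $z=w=w_*$ gives $\rho(w_*)\le C\varepsilon^7$. By monotonicity,

$$h(z)\le2w_*\quad(z\le w_*),\qquad \rho(z)\le C\varepsilon^7\quad(z\ge w_*).\tag{13}$$

## IV. Energy and Lagrange multiplier

Write $\rho=z_-+\gamma$. Then $\gamma=h$ for $z<0$ and $\gamma=\rho$ for $z>0$, so $0\le\gamma\le h(0)$. Equation (2) becomes

$$\delta:=\alpha\,\mathbb E(2z_-\gamma+\gamma^2)=q\Big[1-\frac{\alpha}{\alpha_c(\sigma/\sqrt q)}\Big]\le q\varepsilon.\tag{14}$$

For $\sigma>0$, the condition $\delta\ge0$ already forces $Q\le C\varepsilon$.

We first bound the energy from below. Keeping only $-1<g<0$ in Eq. (14) gives $\delta\ge c\sqrt q\,h(-\sqrt q-\sigma)$. So $h(z)\le C\varepsilon$ whenever $g\le-1$.

For any $W>0$, at least $\beta W/2\pi$ frequencies satisfy $|\omega_n|\le W$. Using $\omega_n^2R_n\le1$ and $\beta^{-1}\sum_nR_n\le h^2$, we obtain an uncertainty relation:

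$$\frac1\beta\sum_n(1-\omega_n^2R_n)\ge\sup_W\Big(\frac W{2\pi}-W^2h^2\Big)=\frac1{16\pi^2h^2}.$$

With $t_n=\omega_n^2G_n\in[0,1]$, Eq. (3) gives

$$\alpha\,\mathbb E(1-\omega_n^2R_n)\le(1-t_n)(\alpha+t_n)\le(1+\alpha)(1-t_n).$$

Summing over $n$, we find

$$u\ge c\varepsilon^{-2}.\tag{15}$$

Now let $J=\alpha\,\mathbb E(\rho h)=\alpha\,\mathbb E(|z|\gamma+\gamma^2)$. At $n=0$, Eq. (3) reads $\mu G_0=1+\alpha\,\mathbb E\rho'$. Integrating by parts in $g$ and using Eq. (2),

$$q\mu G_0=J+\sigma\alpha\,\mathbb E\rho.\tag{16}$$

Summing Eq. (3) over $n$ and using Eq. (9),

$$2uG_0\le\mu G_0Q+J.\tag{17}$$

By Cauchy–Schwarz, $J\le\delta+\sqrt{\alpha q\delta}\le Cq\sqrt\varepsilon$. For $\sigma=0$, Eq. (16) then gives $\mu G_0\le C\sqrt\varepsilon$. For $\sigma>0$, we have $\mu G_0\le1$ and $Q\le C\varepsilon$. In both cases Eqs. (15) and (17) yield $G_0\le C\varepsilon^{5/2}$, and therefore

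$$Q\le\frac1\beta\sum_n\min(G_0,\omega_n^{-2})\le\frac{G_0}\beta+\sqrt{G_0}\le C\varepsilon^{5/4}.$$

This preliminary bound gives $\delta=\varepsilon+o(\varepsilon)$ and $w_*\le C\varepsilon^{5/8}\sqrt L$. By Eq. (13), $\mathbb E\gamma^2$ and $\mathbb E(z_+\gamma)$ are $O(w_*^2)=o(\varepsilon)$. Hence

$$J=\alpha\,\mathbb E(z_-\gamma)+o(\varepsilon)=\varepsilon/2+o(\varepsilon).\tag{18}$$

Equation (17) now gives $uG_0\le C\varepsilon$, so $G_0\le C\varepsilon^3$.

Conversely, Eqs. (11) and (12) give $z_-\gamma\le C(1+z_-)G_0^{1/3}$. With Eq. (18), this gives $G_0\ge c\varepsilon^3$, and then $u\le C\varepsilon^{-2}$. This proves Eq. (4).

Finally, Eq. (16) determines the multiplier:

$$\mu G_0=\begin{cases}\varepsilon/2+o(\varepsilon),&\sigma=0,\\ 1-\zeta+o(1),&\sigma>0.\end{cases}$$

The second line uses $\sigma\alpha_c\,\mathbb E(\sigma-g)_+=1-\zeta$, which also shows that $\zeta<1$ for $\sigma>0$. The estimates of $\mu$ in Eqs. (5) and (6) follow.

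## V. Positive margin

We begin with an upper bound valid for all $\sigma\ge0$. For $z<0$ we use $R_n\le R_0=G_0h'$, and for $z>0$ we use $K_n\ge0$. The density of $z$ is bounded, and $\int_{-\infty}^0h'\,dz\le2w_*$. Equation (3) thus gives

$$(\omega_n^2+\mu)G_n\le\phi+\frac{CG_0w_*}{G_n},\qquad\phi=1-\alpha\,\mathbb P(z<0).$$

Here $\phi=\varepsilon$ for $\sigma=0$, and $\phi\to1-\zeta$ for $\sigma>0$. Solving the quadratic inequality,

$$G_n\le\frac{\phi}{\omega_n^2+\mu}+C\sqrt{\frac{G_0w_*}{\omega_n^2+\mu}}.\tag{19}$$

We sum this bound over $|\omega_n|\le\varepsilon^{-2}$, and use $G_n\le\omega_n^{-2}$ at higher frequencies. The result is

$$Q\le\phi\Lambda+CL\sqrt{G_0w_*}+C\varepsilon^2,\qquad\Lambda=\frac1\beta\sum_n\frac1{\omega_n^2+\mu}=\frac{\coth(\beta\sqrt\mu/2)}{2\sqrt\mu}.\tag{20}$$

Now let $\sigma>0$. Then $\Lambda\asymp\varepsilon^{3/2}$, and the last two terms of the bound are $o(\varepsilon^{3/2})$.

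For the lower bound, divide Eq. (3) by $\omega_n^2+\mu$ and sum. Use $K_n\le1$ for $z\le w_*$ and Eq. (9) for $z>w_*$:

$$Q\ge\big[1-\alpha\,\mathbb P(z\le w_*)\big]\Lambda-\frac{\alpha}{\mu G_0}\,\mathbb E(\rho h;\,z>w_*).$$

The bracket tends to $1-\zeta$, and the last term is $O(\varepsilon^7)$ by Eq. (13). This proves Eq. (5).

In the SAT phase of the linearized model, the spherical constraint reads $1=(1-\alpha)\hbar/(2\sqrt{|\mu|})$ [9]. Equation (5) has the same form, with the contacts in the role of the equality constraints. The exponent differs because zero-point pressure on the walls makes $\mu$ diverge.

## VI. Zero margin

At $\sigma=0$ the threshold is isostatic, $\zeta=1$, and the leading term in Eq. (5) disappears.

The following heuristic picture explains what replaces it. Suppose $G(\omega)\approx\mathcal G/\omega$ over a logarithmic range of length $L$, so that $Q\approx\mathcal GL$. A field with logarithmic correlations is pushed to a height $h\approx\sqrt{QL}$ above a hard wall. This is the entropic repulsion known for interfaces [14,15]. Equation (19) suggests $\mathcal G^2\approx G_0h$, which gives $\mathcal G\approx\varepsilon^2L^{2/3}$. We now prove the corresponding bounds.

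### Upper bound

We have $\phi=\varepsilon$ and $\Lambda\asymp\varepsilon$. Since $w_*=8s\sqrt L$, Eq. (20) becomes

$$s^2\le C\varepsilon^2+C\varepsilon^{3/2}L^{5/4}s^{1/2}.$$

Hence $s\le C\varepsilon L^{5/6}$, and

$$Q\le C\varepsilon^2L^{5/3},\qquad w_*\le w:=C_1\varepsilon L^{4/3}\tag{21}$$

for a constant $C_1$. Equation (13) remains true with $w$ in place of $w_*$.

Let $\mathcal I$ be the set of Matsubara frequencies in $[\varepsilon^{-3/2},\varepsilon^{-7/4}]$. Equation (19) gives

$$\omega G(\omega)\le C\varepsilon^2L^{2/3}\qquad(\omega\in\mathcal I).\tag{22}$$

### Lower bound

Define

$$B(\omega)=\frac1\beta\sum_{|\omega_n|\ge\omega}G_n,\qquad\lambda=\frac{G_0}w\asymp\varepsilon^2L^{-4/3}.$$

Monotonicity of $\omega^2G$ gives $2u\ge(W/2\pi)[1-W^2G(W)]$ for every $W>0$. At $W=8\pi u\asymp\varepsilon^{-2}$, this says $W^2G(W)\ge1/2$. It follows that

$$G(\omega)\ge c\varepsilon^4,\qquad B(\omega)\ge c_0\varepsilon^2\qquad(\omega\le\varepsilon^{-2}/2).\tag{23}$$

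The key estimate combines the sum rule (9) with the monotonicity of $K_n/G_n$. For $0<\omega_j\le\omega'$,

$$\frac{K_j}{G_j}B(\omega')\le\frac1\beta\sum_{|\omega_n|\ge\omega'}K_n\le\frac{\rho h}{G_0}.\tag{24}$$

For $z\le-w$ we have $h\le2w$ and $\rho\le3|z|$. Therefore

$$R_j(z)\ge\frac{G_j}2\qquad\text{whenever}\qquad G_j\le Y(z):=\frac{\lambda B(\omega')}{12|z|}.\tag{25}$$

Let $\omega=\omega_n\in\mathcal I$. Since $\alpha/2=1-\varepsilon$, Eq. (3) can be written as

$$(\omega^2+\mu)G_n^2=\varepsilon G_n+\alpha\,\mathbb E(R_n;\,z<0)-\alpha G_n\,\mathbb E(K_n;\,z>0).$$

In the last average, the range $0<z<w$ contributes at most $Cw$. The range $z>w$ contributes $O(\varepsilon^5)$, by Eqs. (13), (23) and (24). Using $\mu\le\omega^2$ and Eq. (22), we get

$$2[\omega G(\omega)]^2\ge\alpha\,\mathbb E(R_n;\,z<0)-C\varepsilon^{9/2}L^2.\tag{26}$$

We apply this inequality twice.

First take $\omega_j=\omega'=\omega$, and put $b=c_0\lambda\varepsilon^2/(12G_n)$. Equations (22) and (23) give $2w\le b\le1$. By Eq. (25), $R_n\ge G_n/2$ for $-b\le z\le-w$. The average in Eq. (26) is thus at least $c\lambda\varepsilon^2$, which dominates the error term. Hence

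$$\omega G(\omega)\ge c\varepsilon^2L^{-2/3}\qquad(\omega\in\mathcal I).\tag{27}$$

Next take $\omega<\omega'$ in $\mathcal I$. Consider the negative $z$ with $G(\omega')\le Y(z)\le G(\omega)$. By Eqs. (21), (23) and (27), they satisfy

$$2w\le b\le|z|\le C\varepsilon^{1/4}L\le1.$$

For each such $z$, choose the first $\omega_j\ge\omega$ with $G_j\le Y(z)$. Then $\omega_j\le\omega'$. Also $G_j\ge Y(z)/4$, because successive values of $G_j$ differ by a factor of at most four. Equations (8) and (25) give $R_n\ge R_j\ge Y(z)/8$. Integration over $z$ yields

$$\mathbb E(R_n;\,z<0)\ge c\lambda B(\omega')\log\frac{G(\omega)}{G(\omega')}.$$

By Eqs. (22) and (27), the logarithm is at least $\log(\omega'/\omega)-C\log L$. We conclude that

$$[\omega G(\omega)]^2\ge c\lambda B(\omega')\log\frac{\omega'}\omega\qquad\text{if }\log\frac{\omega'}{\omega}\ge\sqrt L.\tag{28}$$

It remains to iterate Eq. (28). Put $B_\ell=B(\varepsilon^{-7/4}e^{-\ell})$, and let $\sqrt L\le\ell\le L/12$. Choose $\omega'$ to be the first Matsubara frequency not below $\varepsilon^{-7/4}e^{-\ell}$. Summing the resulting bound on $G(\omega)$ over $e^{-3\ell}\le\varepsilon^{7/4}\omega\le e^{-2\ell}$ gives

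$$B_{3\ell}\ge c\sqrt{\lambda\ell^3B_\ell}.$$

For $\Theta(\ell)=B_\ell/(\lambda\ell^3)$, this reads $\Theta(3\ell)\ge c_1\sqrt{\Theta(\ell)}$. Equation (23) gives $\Theta(\sqrt L)\ge cL^{-1/6}$. After $p$ steps,

$$\Theta(3^p\sqrt L)\ge c_1^2\,\big(cL^{-1/6}\big)^{2^{-p}}.$$

Choose $p$ such that $L/12<3^p\sqrt L\le L/4$. Then $2^p$ grows as a power of $L$, so the right side is bounded below. Therefore

$$Q\ge c\lambda L^3\asymp\varepsilon^2L^{5/3}.$$

Together with Eq. (21), this proves Eq. (6).

## VII. Summary and discussions

We have determined the critical behavior of the quantum hard-wall perceptron for all $\sigma\ge0$. With $\hbar$ restored, the results are:

| | $1-q$ | $\mu$ | $u$ |
|---|---|---|---|
| quantum, $\sigma>0$ | $\varepsilon^{3/2}$ | $\hbar^2\varepsilon^{-3}$ | $\hbar^2\varepsilon^{-2}$ |
| quantum, $\sigma=0$ | $\varepsilon^2[\log(1/\varepsilon)]^{5/3}$ | $\hbar^2\varepsilon^{-2}$ | $\hbar^2\varepsilon^{-2}$ |

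The classical law is $1-q\asymp\varepsilon$ in both cases [6]. So the difference between classical and quantum criticality, derived in Ref. [9] for a quadratic model, holds for the perceptron itself. The exponents are not those of the quadratic model, where $|\mu|\propto\hbar^2\varepsilon^2$ vanishes at the threshold.

At $\sigma=0$, our result confirms the Monte Carlo exponents of Ref. [8] and excludes the approximate value $\kappa=3/2$. That fit used $1\le\alpha\le1.7$, where $L<2$, a range too narrow to resolve the logarithm.

Equation (19) also constrains the spectrum at $\sigma=0$. It shows that $G_n<G_0/2$ once $\omega_n\ge C\varepsilon^{-1}L^{2/3}$. By Eq. (1), any zero-temperature gap is therefore $O(\varepsilon^{-1}L^{2/3})$. This is much smaller than the scale $1/(1-q)$ proposed in Ref. [8].

Several questions remain open:

* We have not computed the amplitudes in Eqs. (4)–(6), apart from the relation between $1-q$ and $\mu$ for $\sigma>0$.
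* Our limits are taken in the order $N\to\infty$, $k\to\infty$, $\varepsilon\to0$. At finite $k$ the UNSAT side is accessible. The crossover to the logarithmic susceptibility that Ref. [9] found on that side is not treated here.
* For $\sigma<0$, convexity is lost and replica symmetry is broken near the threshold. Our method does not cover that case.

## Appendix: Proof of the self-consistent equations

We adapt to imaginary-time paths the cavity method developed for classical log-concave measures [2,3,16,17]. Constants here may also depend on $\alpha$ and $\beta$. Put $\boldsymbol a_\nu=\boldsymbol\xi^\nu/\sqrt N$, and let $\Xi$ be the matrix with these rows. Its operator norm has bounded moments. The path measure is that of $N$ free oscillators, multiplied by a log-concave weight.

**The multiplier.** Let $\mathcal F(\mu)$ be the mean free energy per degree of freedom, and let $\mathcal F_0(\mu)=\beta^{-1}\log[2\sinh(\beta\sqrt\mu/2)]$ be its value without walls. The function $\mathcal F$ is concave, and the spherical constraint is $\mathcal F'(\mu)=1/2$.

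Since $\alpha<\alpha_c$, we can rescale a solution of slightly larger margin. With probability tending to one, this gives $\boldsymbol x_*$ with $|\boldsymbol x_*|^2=\theta N$ and all $h_\nu(\boldsymbol x_*)\ge w_0$, for fixed $\theta<1$ and $w_0>0$.

Put $t=\max(1,\mu^{-1/2})$. Paths with $|\boldsymbol a_\nu\cdot(\boldsymbol x-t\boldsymbol x_*)|<tw_0$ for all $\nu$ and $\tau$ feel no potential. The shift, correlation and Anderson inequalities then give, for large $N$,

$$0\le\mathcal F-\mathcal F_0\le\tfrac\theta2\max(\mu,1)+C,\tag{A1}$$

with $C$ independent of $k$ and $\mu$. The exceptional disorder contributes $o(1)$, by Jensen's inequality.

Now $\mathcal F_0\to-\infty$ as $\mu\to0$, and $\mathcal F_0=O(\sqrt\mu)$ as $\mu\to\infty$. By concavity, $\mathcal F'=1/2$ has a solution in a compact subset of $(0,\infty)$ that is independent of $k$.

**Concentration at fixed $k$.** Let $\bar{\boldsymbol x}=\langle\boldsymbol x\rangle$ and $\tilde{\boldsymbol x}=\boldsymbol x-\bar{\boldsymbol x}$. Integration by parts over paths gives

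$$\mu\bar{\boldsymbol x}=-\sum_\nu\boldsymbol a_\nu\langle v'(h_\nu)\rangle,\qquad(\omega_n^2+\mu)\frac1N\sum_i[x_i,x_i]_n=1-\frac1N\sum_\nu[v'(h_\nu),h_\nu]_n.\tag{A2}$$

Since $v'$ is bounded, $|\bar{\boldsymbol x}|^2\le CN\|\Xi\|^2$. The following estimates hold up to powers of $\|\Xi\|$.

Let $O$ be an overlap $\boldsymbol x^a(\tau)\cdot\boldsymbol x^b(\tau')/N$ of one or two replicas. Brascamp–Lieb gives $\mathrm{Var}\,O=O(1/N)$. The same holds for overlaps formed from $\tilde{\boldsymbol x}$ and $\bar{\boldsymbol x}$.

Change $\Xi$ in a direction $D$ of unit Frobenius norm. The derivative of $\langle O\rangle$ is $-\mathrm{Cov}(O,U)$, where $U=\int d\tau\,v'(\boldsymbol h)\cdot D\boldsymbol x$ is summed over replicas. Since $v'$ and $v''$ are bounded, Brascamp–Lieb gives $\mathrm{Var}\,U=O(N)$. The derivative is thus $O(1)$. The entries of $\Xi$ have variance $1/N$, so the Gaussian Poincaré inequality bounds the disorder variance of $\langle O\rangle$ by $O(1/N)$.

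The same covariance bound shows that switching off one constraint changes $\langle O\rangle$ by $O(N^{-1/2})$.

Along subsequences, $\mu$ therefore converges, and $q$ and $G_n$ converge in probability to constants. The limits are the same with or without the last constraint. The Lehmann measures have mass one by the $f$-sum rule, so their limit gives Eq. (1). The bound $G_n\le\omega_n^{-2}$ gives $q+Q=1$.

**The cavity field.** Remove the last constraint, so that $\boldsymbol a=\boldsymbol a_M$ is independent of the path measure. Given two replicas, $\boldsymbol a\cdot\bar{\boldsymbol x}$, $\boldsymbol a\cdot\tilde{\boldsymbol x}^1$ and $\boldsymbol a\cdot\tilde{\boldsymbol x}^2$ are jointly Gaussian, and their covariances are the overlaps. By concentration, they converge to $\sqrt q\,g$ and two independent copies of $r$.

Put $z=\boldsymbol a\cdot\bar{\boldsymbol x}-\sigma$. For a bounded continuous function $\Psi$ of the path at finitely many times, expanding the square shows that

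$$\langle\Psi(h_M)\rangle-\mathbb E_r\Psi(z+r)\to0\quad\text{in }L^2.$$

The Brascamp–Lieb moment bounds give tightness of the paths. This extends the convergence, in probability, to continuous functionals of polynomial growth.

Restoring the constraint multiplies the measure by $e^{-V}$. Its average is at least $e^{-C(1+|z|+|\boldsymbol a|)}$, by Jensen's inequality. So $\langle v'(h_M)\rangle$, $\langle h_M\rangle$ and $[v'(h_M),h_M]_n$ converge jointly in law to their single-wall values. The first is bounded. The other two are bounded in $L^2$, by the estimates above and exchangeability of the constraints.

We may therefore average Eq. (A2) and pass to the limit. With Eq. (10), the second identity becomes Eq. (3). It also excludes $G_n=0$, for which $[v',y]_n$ would vanish.

The first identity, multiplied by $\bar{\boldsymbol x}/N$, becomes

$$q\mu G_0=\alpha\,\mathbb E[\rho(h+\sigma)].$$

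Equation (3) at $n=0$ gives $q\mu G_0=q+\alpha\,\mathbb E[(z+\sigma)\rho]$. Subtracting, we obtain $q=\alpha\,\mathbb E\rho^2$.

**The hard-wall limit.** By Eq. (A1), the mean relative entropy of the path measure with respect to the free one is at most $CN$, uniformly in $k$. The $n$-th mode alone has relative entropy at least $(N/2)(t-1-\log t)$, where $t=(\omega_n^2+\mu)N^{-1}\sum_i[x_i,x_i]_n$. Hence each $G_n$ stays away from zero as $k\to\infty$.

Take a subsequence along which $\mu$, $q$ and all $G_n$ converge. The Gaussian processes then converge in law. The event $\min y=0$ has probability zero, because the zero mode has a density. So $\rho(z)$ and $K_n(z)$ converge to their hard-wall values. Since $0\le K_n\le1$ and $\rho$ is 1-Lipschitz, dominated convergence carries Eqs. (1)–(3) to the limit.
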